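# A Pólya–Carlson dichotomy for multiplicative functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be any complex-valued multiplicative function such that $\sum f(n)z^n$ has finite positive radius of convergence. We prove that the circle of convergence is a natural boundary unless $f(n)=n^s\psi(n)$, with $s\in\mathbb C$ and $\psi$ periodic. Nothing is assumed about the size, range or distribution of the values of $f$. We deduce a converse theorem for Dirichlet $L$-functions that needs neither a functional equation nor the Ramanujan bound.

## 1. Introduction

Let $f:\mathbb N\to\mathbb C$ be multiplicative, so that $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$. Put
$$F(z)=\sum_{n\ge1}f(n)z^n .$$
When can $F$ be continued beyond its circle of convergence? The known partial answers are of three kinds.

* **Equations for $F$.** Sárközy [Sá] classified the rational $F$. Bézivin [Bé] and Bell, Bruin and Coons [BBC] classified the algebraic and $D$-finite $F$: either $f$ is eventually zero, or $f(n)=n^k\psi(n)$ with $k\in\mathbb Z$ and $\psi$ periodic. Bell and Smertnig [BS] recently classified the Mahler series $F$.
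* **Discrete values.** Suppose the radius is $1$. Together with [Sá], Carlson's theorem [Ca] answers the question for integer-valued $f$, and Szegő's theorem [Sz] answers it for finite-valued $f$.
* **Conditions at the primes.** Lucht and Tuttas [LT], Lucht [Lu] and Petrushov [P1, P2] proved non-continuability for classes of multiplicative functions defined by size and regularity conditions.

We answer the question in general.

**Theorem 1.** *Let $f:\mathbb N\to\mathbb C$ be multiplicative, and let $F$ have radius of convergence $0<\rho<\infty$. The following are equivalent.*

*(a) $F$ continues analytically to a neighbourhood of some point of $|z|=\rho$.*

*(b) There are $s\in\mathbb C$ and a periodic multiplicative function $\psi$ with $f(n)=n^s\psi(n)$ for all $n\ge 1$.*

To my knowledge this is new even for completely multiplicative $f$ with $|f|=1$. In that case it says that the unit circle is a natural boundary unless $f(n)=n^{it}$.

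**Corollary 2.** *Let $f$ be multiplicative, and let $L(w)=\sum f(n)n^{-w}$ have a finite abscissa of absolute convergence. Suppose that $P(w)L(w)$ extends to an entire function of order less than $2$, for some nonzero polynomial $P$. Suppose also that $|L(-x)|\le (Cx)^x$ for some $C$ and all large real $x$. Then $f$ satisfies (b). In particular, $L$ is a shifted Dirichlet $L$-function up to finitely many Euler factors.*

The degree one elements of the Selberg class, classified by Kaczorowski and Perelli [KP], satisfy these hypotheses. The exponent in $(Cx)^x$ is sharp (Section 8).

**Method.** The starting point is the idea behind [BBC]: linear relations between neighbouring coefficients rule out anomalies that multiplicativity confines to a sparse set. That set is the prime powers in [BBC, Lemma 2.2], and the multiples of a large prime in Bézivin's lemma [BBC, Lemma A.3]. As in [BBC], we treat $|f|$ first and the argument of $f$ afterwards.

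Here there is no recurrence. Continuation gives only long approximate relations, which a few huge values of $f$ could dominate. We get around this in two steps.

1. By counting zeros, we show that neighbouring values of $|f|$ are often comparable (Section 2). Tao's theorem on two-point correlations then determines $|f(p)|$ approximately (Section 3).
2. We construct relations that avoid any prescribed set of small density, and so pass to approximations of $f$ in measure (Sections 4 and 5). These relations determine $f(p)$ approximately (Section 6), and then $f$ exactly (Section 7).

If (b) holds, then $\rho=1$ and $F$ is a finite linear combination of polylogarithms $\mathrm{Li}_{-s}(\zeta z)$ with $\zeta$ a root of unity. Since $\mathrm{Li}_{-s}$ continues to $\mathbb C\setminus[1,\infty)$, (a) follows. **In Sections 2–7 we assume (a).**

We write $e(\theta)=e^{2\pi i\theta}$ and $\langle z\rangle=\min(1,|z|)$. Note that $\langle z+w\rangle\le\langle z\rangle+\langle w\rangle$. The letter $p$ denotes a prime.

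## 2. Neighbouring coefficients often have comparable size

**Lemma 2.1.** *Let $0<\sigma<\pi$. There are $\delta\in(0,1)$ and $K_1\ge1$ such that the following holds for all $R\ge R_0(\sigma)$. Let $\phi$ be entire, with $\phi(0)=1$ and*
$$|\phi(z)|\le e^{\sigma|\Im z|+\delta R}\qquad(|z|\le9R).$$
*Then there is a set $G$ of at least $\delta R$ integers in $[-R,R]$ such that*
$$|\phi(m)|\ge e^{-K_1R},\qquad |\phi(m')|\le e^{K_1(m'-m)^2}|\phi(m)|\qquad(m,m'\in G).$$

*Proof.* Write $\sigma=\pi(1-\gamma)$ and take $\delta=\gamma^2/10$. Let $\nu(r)$ count the zeros of $\phi$ in $|z|\le r$. Jensen's formula gives
$$\int_0^r\nu(t)\frac{dt}t\le2(1-\gamma)r+\delta R\qquad(r\le9R).\tag{2.1}$$
Hence $\nu(r)\le(2-\gamma)r$ for some $r\in[\gamma R/4,R]$. Otherwise the integral up to $R$ would be at least $(2-3\gamma/2)R$.

At least $2r-2$ of the disjoint discs $|z-m|<1/2$, $m\in\mathbb Z$, lie in $|z|\le r$. So at least $\gamma r-2\ge2\delta R$ of them contain no zero. Let $G_0$ be the set of their centres.

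Let $\zeta_1,\dots,\zeta_d$ be the zeros in $|z|\le3R$, with multiplicity. By (2.1), $d\ll R$. On that disc write
$$\phi=Qe^{\ell},\qquad Q(z)=\prod_i\frac{z-\zeta_i}{3R}.$$
We have $|Q(0)|\le1$, and $|Q|\ge1$ on $|z|=9R$. Thus $\Re\ell(0)\ge0$, and $\Re\ell\le30R$ by the maximum principle for $\phi/Q$. The Borel–Carathéodory and Cauchy inequalities give
$$\Re\ell(z)=O(R),\qquad \ell'(z)=O(1)\qquad(|z|\le R).\tag{2.2}$$

For real $x$ put
$$S_0(x)=\sum_i\log^+\frac{3R}{|x-\zeta_i|},\qquad S_1(x)=\Re\sum_i\frac1{x-\zeta_i},\qquad S_2(x)=\sum_i\frac1{|x-\zeta_i|^2}.$$
Since $|m-\zeta_i|\ge1/2$ for $m\in G_0$, summing over $m$ first gives
$$\sum_{m\in G_0}S_0(m)\ll R^2,\qquad \sum_{m\in G_0}S_2(m)\ll R.$$

Up to a constant factor, $S_1$ is the Hilbert transform of a positive measure of mass $d$, namely a sum of Poisson kernels and point masses. By the weak type $(1,1)$ inequality [Lo], the set $\{|S_1|>\lambda\}$ has measure $O(R/\lambda)$. Also $|S_1(x)-S_1(m)|\le S_2(m)/2$ when $m\in G_0$ and $|x-m|\le1/4$. So only $O(R/\lambda)$ points $m\in G_0$ have both $S_2(m)\le\lambda$ and $|S_1(m)|>2\lambda$.

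For $\lambda$ large in terms of $\delta$, it follows that at least $\delta R$ points of $G_0$ satisfy
$$S_0(m)\le\lambda R,\qquad |S_1(m)|\le2\lambda,\qquad S_2(m)\le\lambda.$$
Let $G$ be the set of these points. For $m,m'\in G$ we have $\log|Q(m)|\ge-\lambda R$. The inequality $\log|1+w|\le\Re w+|w|^2/2$ gives
$$\log|Q(m')/Q(m)|\le(m'-m)S_1(m)+\tfrac12(m'-m)^2S_2(m).$$
Together with (2.2), this proves the lemma. ∎

We apply this to the classical entire interpolation of Taylor coefficients (see [Bi]).

**Lemma 2.2.** *Let $A(z)=\sum a(n)z^n$ have radius of convergence $1$ and a regular point on the unit circle. There are $\delta,\varepsilon_0>0$ and $K\ge1$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $n$ be large in terms of $\varepsilon$, and suppose that $|a(n)|\ge e^{-\varepsilon n}$. Then some subinterval of $[n/2,2n]$ of length $8\varepsilon n/\delta$ contains a set $G_n$ of at least $4\varepsilon n$ integers with*
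$$|a(m)|\ge e^{-K\varepsilon n},\qquad |a(m')|\le e^{K(m'-m)^2}|a(m)|\qquad(m,m'\in G_n).$$

*Proof.* Rotating $z$ does not change $|a(n)|$, so assume that $-1$ is regular. Choose $\sigma\in(0,\pi)$ and $\eta>0$ such that $A$ continues to a neighbourhood of $\{re^{iv}:0\le r\le e^\eta,\ \sigma\le|v|\le\pi\}$. Take $\delta,K_1$ from Lemma 2.1, and put
$$K=2+4K_1/\delta,\qquad \varepsilon_0=\min\big(\delta/36,\ \eta/(2K)\big).$$

By Cauchy's formula, $a(n)=\frac1{2\pi i}\int A(e^w)e^{-nw}\,dw$ along the polygonal path with vertices
$$\eta-i\pi,\quad\eta-i\sigma,\quad-\varepsilon-i\sigma,\quad-\varepsilon+i\sigma,\quad\eta+i\sigma,\quad\eta+i\pi .$$
Let $\Phi(z)$ be the integral over the three middle segments, with $z$ in place of $n$. Then $\Phi$ is entire, and
$$a(n)=\Phi(n)+O(e^{-\eta n}),\qquad |\Phi(z)|\ll_\varepsilon e^{\varepsilon\Re z+\sigma|\Im z|}\quad(\Re z\ge0).$$

For our $n$ we have $|\Phi(n)|\ge\frac12e^{-\varepsilon n}$. So Lemma 2.1 applies to $\phi(z)=\Phi(n+z)/\Phi(n)$ with $R=4\varepsilon n/\delta\le n/9$. Put $G_n=n+G$. For $m\in G_n$ we get $|\Phi(m)|\ge\frac12e^{-(K-1)\varepsilon n}$, and hence $a(m)=(1+o(1))\Phi(m)$. Both assertions follow. ∎

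**Proposition 2.3.** *We have $\rho=1$. Moreover, for some $H,B\ge1$, the following set has positive lower density:*
$$E=\Big\{n:\ f(n)f(n+h)\ne0\ \text{ and }\ \Big|\log\Big|\frac{f(n+h)}{f(n)}\Big|\Big|\le B\ \text{ for some }1\le h\le H\Big\}.$$

*Proof.* Apply Lemma 2.2 to $a(n)=f(n)\rho^n$. Call $n$ *$\varepsilon$-good* if $|a(n)|\ge e^{-\varepsilon n}$. For each $\varepsilon>0$ there are infinitely many such $n$, so the support of $f$ has positive upper density. It therefore involves infinitely many primes. Fix a prime power $q=p^k$ with $f(q)\ne0$ and $p>\max(4/\delta,4K)$.

Let $n$ be large and $\varepsilon$-good. The set $G_n$ contains at most $2\varepsilon n+1$ multiples of $p$, so it contains some $m$ prime to $p$. Then
$$|a(qm)|\ge|f(q)|\,\rho^{(q-1)m}e^{-2K\varepsilon m}.\tag{2.3}$$
If $\rho>1$ and $\varepsilon$ is small, this contradicts $\limsup|a(n)|^{1/n}=1$.

Suppose that $\rho<1$. We argue as in [BBC, Lemma 2.2]. Prime powers have density zero, so $G_n$ contains some $m=m_1m_2$ with coprime $m_1,m_2\ge2$. Since $m_1+m_2\le m/2+2$,
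$$e^{-2K\varepsilon m}\le|a(m)|=\rho^{m-m_1-m_2}|a(m_1)a(m_2)|\ll_\varepsilon\rho^{m/2}e^{\varepsilon m}.$$
This is false for small $\varepsilon$ and large $n$. Hence $\rho=1$.

Now fix $\varepsilon=\varepsilon_0$. Since $q>4K$, (2.3) shows that $qm$ is $\varepsilon$-good when $n$ is large. Iterating gives $\varepsilon$-good integers $n_i$ with $2n_i\le n_{i+1}\le2qn_i$.

Take $H=\lceil4/\delta\rceil$ and $B=KH^2$. At most $2\varepsilon n_i$ gaps between consecutive elements of $G_{n_i}$ exceed $H$. Thus $E$ has at least $2\varepsilon n_i-1$ elements up to $2n_i$. As $n_{i+1}/n_i$ is bounded, $E$ has positive lower density. ∎

The integers that are exactly divisible by no prime of a finite set $\mathcal P$ have density $\prod_{p\in\mathcal P}(1-1/p+1/p^2)$. Since $f$ is nonzero on $E$, it follows that
$$\sum_{f(p)=0}\frac1p<\infty.\tag{2.4}$$

## 3. The modulus of $f(p)$

For multiplicative $u,v$ with values in the closed unit disc, put
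$$\mathbb D(u,v;x)^2=\sum_{p\le x}\frac{1-\Re\, u(p)\overline{v(p)}}p .$$
This distance satisfies the triangle inequality, and $\mathbb D(u_1u_2,v_1v_2;x)\le\mathbb D(u_1,v_1;x)+\mathbb D(u_2,v_2;x)$; see [GS]. In particular, if $\chi$ is a Dirichlet character of modulus at most $A$ and $k=\lfloor A\rfloor!$, then
$$\mathbb D(u,\chi n^{it};x)\le A\quad\Longrightarrow\quad\mathbb D(u^k,n^{ikt};x)\ll_A1.\tag{3.1}$$
We also have $\sum_{p\le x}\cos(t\log p)/p=\log|\zeta(1+1/\log x+it)|+O(1)$. The Vinogradov–Korobov bound [Ti, Ch. VI] therefore gives
$$e^{-\mathbb D(1,n^{it};x)^2}\log x\ll|t|^{-1}+\log^{2/3}(2+|t|)\qquad(x\ge3,\ t\ne0).\tag{3.2}$$

Our main external input is the following case of [Ta, Theorem 1.3].

**Theorem 3.1 (Tao).** *Let $Q\ge1$ and $b_1,b_2\ge0$ be integers with $b_1\ne b_2$, and let $\varepsilon>0$. Let $A$ be sufficiently large in terms of these. Suppose that $u$ is multiplicative, $|u|=1$, $x\ge A$, and*
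$$\Big|\sum_{n\le x}\frac{u(Qn+b_1)\overline{u(Qn+b_2)}}n\Big|\ge\varepsilon\log x .$$
*Then $\mathbb D(u,\chi n^{it};x)\le A$ for some Dirichlet character $\chi$ of modulus at most $A$ and some real $t$ with $|t|\le Ax$.*

The next lemma removes the dependence of $t$ on $x$. The device goes back to Elliott, and Klurman [Kl] combined it with Tao's theorem.

**Lemma 3.2.** *Let $u$ be multiplicative with $|u|=1$. Suppose that for every $x\ge x_0$ we have $\mathbb D(u,\chi_xn^{it_x};x)\le A$, with $\chi_x$ of modulus at most $A$ and $|t_x|\le Ax$. Then there are $t\in\mathbb R$ and a character $\chi$, equal to one of the $\chi_x$, such that*
$$|t|+\mathbb D(u,\chi n^{it};\infty)\ll_{A,x_0}1 .$$

*Proof.* By (3.1) at $x$ and $x^2$, we have $\mathbb D(1,n^{ik(t_{x^2}-t_x)};x)\ll_A1$. By (3.2), $|t_{x^2}-t_x|\ll_A1/\log x$ for all $x\ge y$, where $y=y(A,x_0)$.

Along $x_j=y^{2^j}$, the numbers $t_{x_j}$ therefore converge to some $t\ll_{A,x_0}1$, and $|t-t_{x_j}|\ll_A1/\log x_j$. Hence
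$$\mathbb D(1,n^{i(t-t_{x_j})};x_j)^2\le|t-t_{x_j}|^2\sum_{p\le x_j}\frac{\log^2p}p\ll_A1 .$$
So $\mathbb D(u,\chi_{x_j}n^{it};x_j)\ll_A1$. Some character occurs for infinitely many $j$, and we let $j\to\infty$ through these. ∎

**Proposition 3.3.** *There is $\alpha\in\mathbb R$ with $\sum_p\langle|f(p)|p^{-\alpha}-1\rangle^2/p<\infty$.*

*Proof.* We follow the Fourier approach to finitely distributed additive functions [El, Ch. 7]. Define an additive function $g$ by $g(p^j)=B^{-1}\log|f(p^j)|$ if $f(p^j)\ne0$, and $g(p^j)=0$ otherwise. Put
$$\Sigma_h(\tau)=\frac1{\log x}\sum_{n\le x}\frac{e^{i\tau(g(n+h)-g(n))}}n .$$
The integral $\int_{-1}^1(1-|\tau|)e^{i\tau y}d\tau$ is nonnegative for real $y$, and is at least $1/2$ for $|y|\le1$. So Proposition 2.3 gives
$$\sum_{h\le H}\int_{-1}^1|\Sigma_h(\tau)|\,d\tau\gg1$$
for all large $x$. Also $|\Sigma_h|\le2$. Hence there is $\varepsilon>0$ such that, for all large $x$, the set
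$$T_x=\{\tau\in[-1,1]:\max_{h\le H}|\Sigma_h(\tau)|\ge\varepsilon\}$$
has measure at least $\varepsilon$.

By Theorem 3.1 and (3.1), there is a fixed integer $k\ge1$ such that each $\tau\in T_x$ satisfies $\mathbb D(e^{ik\tau g},n^{it};x)\ll1$ for some $t\ll x$. Here and below the constants are independent of $\tau$ and $x$.

Fix an integer $r>4/\varepsilon$. Given any $\tau\in[-1,1]$, put $\tau'=\tau/(k\,r!)$. The sets $T_x+j\tau'$, $0\le j\le r$, lie in $[-2,2]$, so two of them meet. Thus
$$\tau=(r!/j)(k\tau_1-k\tau_2)$$
for some $1\le j\le r$ and $\tau_1,\tau_2\in T_x$. It follows that $\mathbb D(e^{i\tau g},n^{it};x)\ll1$ for some $t\ll x$.

Lemma 3.2 now gives a bounded function $t(\tau)$ with
$$\mathbb D(e^{i\tau g},n^{it(\tau)};\infty)^2\ll1\qquad(|\tau|\le1).\tag{3.3}$$
By (3.2), $t(\tau)$ is the only real number for which this distance is finite. So $t(\tau_1+\tau_2)=t(\tau_1)+t(\tau_2)$ whenever all three arguments lie in $[-1,1]$. Being bounded, $t$ is linear, say $t(\tau)=c\tau$.

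Integrate (3.3) over $[-1,1]$ and use $1-(\sin y)/y\gg\langle y\rangle^2$. This gives $\sum_p\langle g(p)-c\log p\rangle^2/p<\infty$. With (2.4) and $\langle e^y-1\rangle\le2\langle y\rangle$, the proposition follows for $\alpha=Bc$. ∎

## 4. Periodic approximation in measure

Let $\mathbb P$ and $\mathbb E$ denote Haar probability and expectation on $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. We identify periodic functions on $\mathbb Z$ with locally constant functions on $\widehat{\mathbb Z}$. They are dense among measurable functions for the metric $\mathbb E\langle U-U'\rangle$ of convergence in measure.

In this section $g$ is a multiplicative function and $\chi$ is a Dirichlet character modulo $q$ such that
$$\sum_p\frac{\langle g(p)-\chi(p)\rangle^2}p<\infty .$$
Factor $\chi=\prod_{p\mid q}\chi_p$ into characters of prime power modulus, and put $\chi_p=1$ for $p\nmid q$. The function $\tilde\chi(n)=\prod_{p\mid q}\chi_p(np^{-v_p(n)})$ is completely multiplicative, has modulus $1$, and equals $\chi(n)$ when $(n,q)=1$. Put $h=g/\tilde\chi$ and
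$$U_p(x)=h(p^{v_p(x)})\,\chi_p(xp^{-v_p(x)})\qquad(x\in\mathbb Z_p\setminus\{0\}).$$
Then $U_p(x)=1$ when $p\nmid qx$, and
$$g(n)=\prod_pU_p(n)\qquad(n\ge1).\tag{4.1}$$
We also regard $U_p$ as a function on $\widehat{\mathbb Z}$, through the coordinate $x_p$. The next lemma is a form of the Erdős–Wintner argument.

**Lemma 4.1.** *There are a measurable function $U:\widehat{\mathbb Z}\to\mathbb C$, not almost everywhere zero, and numbers $C_N$ with $|C_N|\gg1/\log N$, such that:*

*(i) for each $p$ we have $U=U_pW_p$ almost everywhere, where $W_p$ does not depend on $x_p$;*

*(ii) for each periodic $u$,*
$$\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big\langle\frac{g(n)}{C_N}-u(n)\Big\rangle\le\mathbb E\langle U-u\rangle .$$

*If $g\ge0$ and $q=1$, then $U\ge0$.*

*Proof.* Let $\ell_p$ be the principal logarithm of $h(p)$ if $|h(p)-1|\le1/2$, and $0$ otherwise. Then $|\ell_p|\le1$ and $\sum|\ell_p|^2/p<\infty$. Put
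$$C_y=\exp\sum_{p\le y}\frac{\ell_p}p,\qquad U^{(y)}=C_y^{-1}\prod_{p\le y}U_p .$$
Mertens' theorem gives $|C_y|\gg1/\log y$.

Call $p$ *exceptional for $x$* if $p\mid q$, or $p^2\mid x$, or both $p\mid x$ and $|h(p)-1|>1/2$. These events have summable probabilities, so almost surely only finitely many occur. If $p$ is not exceptional, then
$$U_p(x)e^{-\ell_p/p}=\exp\big(\ell_p(1_{p\mid x}-1/p)\big).$$
The exponents are independent, with mean zero and summable variances, so their sum converges almost surely. Hence $U^{(y)}$ converges almost surely to a function $U$ satisfying (i), and $U\ge0$ in the case stated.

Almost surely, $U$ vanishes only if some $U_p$ does. The events $U_p=0$ are independent, and their probabilities are summable and at most $1/2$. So $\mathbb P(U\ne0)>0$.

For (ii), let $q\le y\le N$. If $n\le N$ has no exceptional prime above $y$, then
$$\frac{g(n)}{C_N}=U^{(y)}(n)e^{Z(n)},\qquad Z(n)=\sum_{y<p\le N}\ell_p(1_{p\mid n}-1/p).$$
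The other $n\le N$ form a proportion $o_{y\to\infty}(1)$, uniformly in $N$. The Turán–Kubilius inequality [El, Ch. 4] gives
$$\frac1N\sum_{n\le N}|Z(n)|^2\ll\sum_{p>y}\frac{|\ell_p|^2}p=o_{y\to\infty}(1).$$
For $K\ge1$ we have $\langle U^{(y)}(e^Z-1)\rangle\le1_{|U^{(y)}|>K}+2K|Z|$.

For fixed $y$, the function $U^{(y)}$ agrees with a periodic function outside a periodic set of arbitrarily small density. So the upper limit in (ii) is at most
$$\mathbb E\langle U^{(y)}-u\rangle+\mathbb P(|U^{(y)}|>K)+K\,o_{y\to\infty}(1).$$
Let $y\to\infty$, and then $K\to\infty$. ∎

## 5. Linear relations that avoid sparse sets

Recall that $\rho=1$. Fix $\theta_0\in\mathbb R$ and $0<\beta<1/10$ such that $F$ is regular at $e(\theta)$ for every $\theta\in I=[\theta_0,\theta_0+5\beta]$.

For $j\ge-n$ put $w_n(j)=n^jn!/(n+j)!$. Then $0<w_n(j)\le1$, and $w_n(j)\to1$ as $n\to\infty$ with $j$ fixed. Our basic relations come from Borel summation.

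**Lemma 5.1.** *There is $c>0$ such that, uniformly for $\theta\in I$,*
$$\sum_{|j|\le n/2}w_n(j)f(n+j)e(j\theta)\ll e^{-cn}.$$

*Proof.* We have
$$\sum_{m\ge1}f(m)\frac{(ne(\theta))^m}{m!}=\frac1{2\pi i}\oint F(z)\exp\Big(\frac{ne(\theta)}z\Big)\frac{dz}z .$$
Extend the arc $e(I)$ by a small angle $\kappa>0$ at both ends, so that it still consists of regular points. Let the contour follow $|z|=e^\eta$ over this arc and $|z|=e^{-\eta}$ elsewhere, with two radial segments joining them. For small $\eta>0$ this contour is admissible, and on it
$$\Re(e(\theta)/z)\le\max(e^{-\eta},e^\eta\cos\kappa)<1.$$
Multiply by $e(-n\theta)n!/n^n$, which is $O(\sqrt n\,e^{-n})$. This gives the stated bound for the sum over all $j>-n$.

If $|j|>n/2$, then $w_n(j)$ is a product of $|j|$ factors in $(0,1]$, of which at least $|j|/2-1$ are at most $4/5$. Also $f(n+j)\ll_\varepsilon e^{\varepsilon|j|}$ for every $\varepsilon>0$. So these terms contribute an exponentially small amount. ∎

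For $\gamma>0$, let $\mathcal A(\gamma)$ be the set of sequences $b(j)=\int e(j\theta)\,d\mu(\theta)$, $j\in\mathbb Z$, where $\mu$ is a complex measure on $[0,\gamma]$ of total variation at most $1$. Such sequences satisfy $|b|\le1$, and pointwise products satisfy $\mathcal A(\gamma)\mathcal A(\gamma')\subset\mathcal A(\gamma+\gamma')$. An example is
$$D_\gamma(j)=\int_0^1e(\gamma jt)\,dt\in\mathcal A(\gamma),\qquad D_\gamma(0)=1,\qquad |D_\gamma(j)|\le\frac1{\gamma|j|}.$$

The next lemma says that, around most points, a small change to $D_\beta$ makes it vanish on a prescribed sparse set.

**Lemma 5.2.** *Let $S\subset\mathbb Z$ have period $M$ and density $d$. There are $k_n\in\mathcal A(\beta)$ and $\lambda_n\in[0,1]$, both $M$-periodic in $n\in\mathbb Z$, such that:*

*(i) $k_n(j)=0$ whenever $n+j\in S$;*

*(ii) $k_n(0)=1-\lambda_n^2$ and $|k_n(j)-D_\beta(j)|\le\lambda_n+4\pi|j|/M$;*

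*(iii) the mean of $\lambda_n^2$ over a period is at most $d/\beta$.*

*Proof.* Let $L=\lceil\beta M\rceil\le M$. Consider the unit vectors $\xi_n=L^{-1/2}(e(ln/M))_{0\le l<L}$ in $\mathbb C^L$, with the inner product linear in its first argument. Let $\Pi$ be the orthogonal projection onto the span of the $\xi_m$ with $m\in S$. Put
$$k_n(j)=(\xi_{n+j},\ \xi_n-\Pi\xi_n),\qquad\lambda_n=\|\Pi\xi_n\|.$$
The frequencies $l/M$ lie in $[0,\beta]$, and the Cauchy–Schwarz inequality gives $k_n\in\mathcal A(\beta)$. Part (i) and the value of $k_n(0)$ are immediate.

Next, $k_n(j)$ is within $\lambda_n$ of $L^{-1}\sum_le(lj/M)$. This sum is within $4\pi|j|/M$ of $D_\beta(j)$, because $|\beta(l+t)/L-l/M|\le2/M$ for $0\le t\le1$. This proves (ii).

Finally, $M^{-1}\sum_{n\bmod M}\xi_n\xi_n^*=L^{-1}\mathrm{Id}$. So the mean of $\lambda_n^2$ equals $(\operatorname{rank}\Pi)/L\le dM/L\le d/\beta$. ∎

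Put
$$\Psi(j)=e(j\theta_0)D_\beta(j)^3 .$$
Then $\Psi(0)=1$ and $\sum_j|\Psi(j)|<\infty$.

**Proposition 5.3.** *Let $s\in\mathbb C$, $0<\varepsilon<1$, $K\ge1$ and $|C_N|\gg1/\log N$. Suppose that $u:\mathbb Z\to\mathbb C$ satisfies*
$$\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big\langle\frac{f(n)n^{-s}}{C_N}-u(n)\Big\rangle\le\varepsilon .$$
*Let $b_n\in\mathcal A(2\beta)$ satisfy $|b_n(j)u(n+j)|\le K$ for all $n\ge1$ and $j\in\mathbb Z$. Then*
$$\limsup_{N\to\infty}\frac1N\sum_{n\le N}\Big|\sum_{j\in\mathbb Z}\Psi(j)b_n(j)u(n+j)\Big|\le C_*K\varepsilon^{1/4},$$
*where $C_*$ depends only on $\beta$ and $s$.*

*Proof.* The inner sums are bounded, so by dyadic decomposition it suffices to treat averages over $N<n\le2N$. Let $M=3N$, and let $S$ be the $M$-periodic extension of
$$\{1\le m\le M:\ |f(m)m^{-s}/C_M-u(m)|>\sqrt\varepsilon\}.$$
For large $N$ its density is at most $2\sqrt\varepsilon$. Take $k_n$ and $\lambda_n$ from Lemma 5.2.

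The sequence $D_\beta^2b_nk_n$ lies in $\mathcal A(5\beta)$. Integrate Lemma 5.1 against the corresponding measure, translated by $\theta_0$, and divide by $n^sC_M$. Uniformly for $N<n\le2N$, we obtain
$$\sum_{j}e(j\theta_0)D_\beta(j)^2b_n(j)k_n(j)\tilde w_n(j)\,\frac{f(n+j)(n+j)^{-s}}{C_M}=o(1).$$
Here $\tilde w_n(j)=w_n(j)(1+j/n)^s$ for $|j|\le n/2$. For other $j$ we put $\tilde w_n(j)=0$ and omit the term. These weights are $O_s(1)$ and tend to $1$ for each fixed $j$.

Every term has $1\le n+j\le M$, and the terms with $n+j\in S$ vanish. Since $\sum|D_\beta(j)|^2<\infty$, we may replace the final fraction by $u(n+j)$ at a total cost of $O(\sqrt\varepsilon)$.

Now $|D_\beta(j)^2b_n(j)u(n+j)|\le K|D_\beta(j)|^2$. By Lemma 5.2(ii) and dominated convergence, replacing $k_n(j)\tilde w_n(j)$ by $D_\beta(j)$ costs $O(K\lambda_n)+o(1)$, uniformly in $n$. Therefore
$$\Big|\sum_j\Psi(j)b_n(j)u(n+j)\Big|\ll_{\beta,s}\sqrt\varepsilon+K\lambda_n+o(1).$$
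By Lemma 5.2(iii), the mean of $\lambda_n$ over $N<n\le2N$ is at most $(6\sqrt\varepsilon/\beta)^{1/2}$. ∎

## 6. The argument of $f(p)$

**Proposition 6.1.** *There are $s\in\mathbb C$ and a Dirichlet character $\chi$ with*
$$\sum_p\frac{\langle f(p)p^{-s}-\chi(p)\rangle^2}p<\infty.$$

*Proof.* Write $f=\omega|f|$, with $\omega$ multiplicative and $|\omega|=1$ on $\mathbb N$. Set $\omega(n)=0$ for $n\le0$. By Proposition 3.3, Lemma 4.1 applies to $g(n)=|f(n)|n^{-\alpha}$ with $q=1$. It gives $U\ge0$ with $\kappa:=\mathbb E\langle U\rangle>0$.

Make the following choices in order:

* $K\ge2$ with $\mathbb P(U>K-1)\le\beta\kappa/8$;
* $0<\varepsilon\le\beta\kappa/8$ with $C_*K\varepsilon^{1/4}\le\kappa/4$, where $C_*=C_*(\beta,\alpha)$;
* a function $v\ge0$, of some period $Q$, with $\mathbb E\langle U-v\rangle\le\varepsilon$.

The set $\{v>K\}$ has density at most $\beta\kappa/4$. Let $k_n,\lambda_n$ be given by Lemma 5.2 for this set, and put
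$$c_j(n)=\Psi(j)k_n(j)v(n+j).$$
Each $c_j$ has period $Q$, and $|c_j|\le K|\Psi(j)|$.

By Lemma 4.1(ii), Proposition 5.3 applies with $s=\alpha$, $u=\omega v$ and $b_n=k_n$. It gives
$$\limsup_{N\to\infty}\ \Re\,\frac1N\sum_{n\le N}\sum_jc_j(n)\omega(n+j)\overline{\omega(n)}\le\frac\kappa4 .$$
The term $j=0$ equals $(1-\lambda_n^2)v(n)\ge\langle v(n)\rangle-\lambda_n^2$. Its mean is at least $\kappa-\varepsilon-\kappa/4\ge5\kappa/8$. Choose $J$ with $K\sum_{|j|>J}|\Psi(j)|\le\kappa/8$. Then
$$\limsup_{N\to\infty}\ \Re\,\frac1N\sum_{n\le N}\sum_{0<|j|\le J}c_j(n)\omega(n+j)\overline{\omega(n)}\le-\frac\kappa4 .$$

By partial summation, the same bound holds for logarithmic averages. Split $n$ into the classes $Qm+r$ with $J<r\le J+Q$. We find $\varepsilon'>0$ such that, for every large $x$, one of the finitely many pairs $(r,j)$ with $0<|j|\le J$ satisfies
$$\Big|\sum_{m\le x}\frac{\omega(Qm+r+j)\overline{\omega(Qm+r)}}m\Big|\ge\varepsilon'\log x .$$

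Theorem 3.1 and Lemma 3.2 give $\chi$ and $t$ with $\mathbb D(\omega,\chi n^{it};\infty)<\infty$. Thus $\sum_p|\omega(p)p^{-it}-\chi(p)|^2/p<\infty$. For $s=\alpha+it$ we have
$$|f(p)p^{-s}-\chi(p)|\le\big||f(p)|p^{-\alpha}-1\big|+|\omega(p)p^{-it}-\chi(p)|,$$
and Proposition 3.3 completes the proof. ∎

## 7. Exact periodicity

Take $s$ and $\chi$ from Proposition 6.1, and let $q$ be the modulus of $\chi$. Apply Section 4 to $g(n)=f(n)n^{-s}$, obtaining $U_p$, $U$ and $W_p$.

The next lemma replaces Bézivin's lemma. If translating a single local factor changes it on only a sparse set, then it does not change it at all.

**Lemma 7.1.** *Let $P\ge2/\beta$ be a power of $p$, and let $t\ge1$ be an integer. Suppose that $U_p(n+t)=U_p(n)$ for all integers $n\not\equiv0,-t\pmod P$. Then $U_p(n+t)=U_p(n)$ for all $n\ge1$.*

*Proof.* Let $K\ge2$ and $0<\varepsilon<1$. By Lemma 4.1(i), we can find $u=u_pw$ with $\mathbb E\langle U-u\rangle\le\varepsilon$, where:

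* $u_p$ equals $U_p$ off $p^m\mathbb Z_p$ and $0$ on $p^m\mathbb Z_p$, for some $m$ with $P\mid p^m$;
* $w$ is periodic, with period prime to $p$.

The period of $u_p$ is a power of $p$. By the Chinese remainder theorem there is an integer $T$ with
$$u'(n):=u_p(n+t)w(n)=u(n+T)\qquad(n\in\mathbb Z).$$
The difference $\Delta=u'-u$ vanishes outside the classes $0$ and $-t$ modulo $P$.

Define $\pi_n\in\mathcal A(2/P)\subset\mathcal A(\beta)$ as follows. If $n$ is in neither class, put $\pi_n=0$. If the two classes coincide and contain $n$, put $\pi_n=D_{1/P}$. Otherwise let $r$ represent the class that does not contain $n$, and put
$$\pi_n(j)=D_{1/P}(j)\,\frac{e((n+j)/P)-e(r/P)}2 .$$
The sequence $D_{1/P}$ vanishes at the nonzero multiples of $P$, and $\sin(\pi/P)\ge1/P$. So for all $n$,
$$\pi_n(j)\Delta(n+j)=0\quad(j\ne0),\qquad|\pi_n(0)\Delta(n)|\ge|\Delta(n)|/P.\tag{7.1}$$

The periodic set $\{|u|>K\}\cup\{|u'|>K\}$ has density at most
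$$d=2\,\mathbb P(|U|>K-1)+2\varepsilon.$$
Take $k_n,\lambda_n$ from Lemma 5.2 for this set, and put $b_n=k_n\pi_n\in\mathcal A(2\beta)$. Both $|b_n(j)u(n+j)|$ and $|b_n(j)u'(n+j)|$ are at most $K$.

Apply Proposition 5.3 to $u$ twice, first with the family $b_n$ and then with the family $b_{n-T}$. After shifting $n$ by $T$, the second application bounds the mean of $|\sum_j\Psi(j)b_n(j)u'(n+j)|$. Subtracting the two inner sums and using (7.1), we get
$$\mathbb E\big[(1-\lambda_n^2)|\Delta(n)|\big]\le2PC_*K\varepsilon^{1/4}.$$
Therefore $\mathbb E\langle\Delta\rangle\le2PC_*K\varepsilon^{1/4}+d/\beta$.

Put $U'(x)=U_p(x_p+t)W_p(x)$. Translation of the coordinate $x_p$ preserves Haar measure, so $\mathbb E\langle U'-u'\rangle\le\varepsilon$. Hence
$$\mathbb E\langle U'-U\rangle\le2\varepsilon+2PC_*K\varepsilon^{1/4}+\frac{2\,\mathbb P(|U|>K-1)+2\varepsilon}\beta .$$
Let $\varepsilon\to0$, and then $K\to\infty$. We obtain $U'=U$ almost everywhere.

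The function $W_p$ is independent of $x_p$ and is nonzero with positive probability. So $U_p(x+t)=U_p(x)$ for almost all $x\in\mathbb Z_p$. Both sides are constant near each positive integer, so equality holds at each positive integer. ∎

**Proof of Theorem 1.** Suppose first that $p\nmid q$ and $p\ge2/\beta$. Then $U_p=1$ on the units, so Lemma 7.1 applies with $P=p$ and $t=1$. Hence $U_p(n)=U_p(1)=1$ for all $n\ge1$.

For each of the finitely many other primes, choose a power $P\ge2/\beta$ of $p$ and put $t=Pq$. If $P\nmid n$, then $n$ and $n+t$ have the same $p$-adic valuation $k$, and $(n+t)/p^k\equiv n/p^k\pmod q$. So $U_p(n+t)=U_p(n)$. By Lemma 7.1, $U_p$ is periodic on $\mathbb N$.

By (4.1), the multiplicative function $\psi(n)=f(n)n^{-s}$ is a finite product of periodic functions, and so is periodic. This proves (b). ∎

The proof also shows that $f(p^k)=\chi(p)^kp^{ks}$ for all large $p$ and all $k\ge1$.

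## 8. Proof of Corollary 2

Since the abscissa is finite, $F$ has radius of convergence $1$. Choose an integer $c\ge1$ larger than the abscissa and than the real parts of the zeros of $P$. The function
$$G(w)=\frac{P(w)L(w)}{\Gamma(c+1-w)}$$
is entire, of order less than $2$.

By Stirling's formula, $G(w)\ll e^{2|\Im w|}$ on $\Re w=c$, and $G(w)\ll e^{-Bw}$ on $(-\infty,c]$ for some $B>0$. Apply the Phragmén–Lindelöf principle to $G(w)e^{Bw\pm2iw}$ in the two quadrants bounded by these lines. It gives
$$G(w)\ll e^{-B\Re w+2|\Im w|}\qquad(\Re w\le c).$$
By the reflection formula,
$$\Gamma(w)L(w)=\frac{\pi(1-w)(2-w)\cdots(c-w)\,G(w)}{P(w)\sin\pi w}.$$

Let $0<t<e^{-B}$. Since $2<\pi$, we may move the line of integration in
$$F(e^{-t})=\frac1{2\pi i}\int_{\Re w=c}\Gamma(w)L(w)t^{-w}\,dw$$
to $\Re w=-k-\frac12$ for large integers $k$. The new integral tends to $0$ as $k\to\infty$, and the residue at $w=-k$ is $O(k^ce^{Bk}t^k)$.

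So $F(e^{-t})$ is the sum of a power series convergent for $|t|<e^{-B}$ and a finite linear combination of terms $t^{-w_0}(\log t)^j$. This expression is analytic near $t=iy$ for small $y>0$. Thus $F$ has a regular point on the unit circle, and Theorem 1 applies. The statement about Euler factors follows from the last sentence of Section 7. ∎

**Sharpness.** For $\theta>0$, consider
$$L(w)=\zeta(w)\Big(1+\sum_{k\ge1}e^{-2^{k\theta}}2^{-kw}\Big).$$
Its coefficients are multiplicative, equal $1$ at odd integers, and take infinitely many values. So they do not satisfy (b). However, $(w-1)L(w)$ is entire of order $1$, and $|L(-x)|\le(Cx)^{(1+1/\theta)x}$ for large $x$. Hence $(Cx)^x$ cannot be replaced by $(Cx)^{(1+\varepsilon)x}$ in Corollary 2, for any $\varepsilon>0$.
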